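# Time–space height correlations of 2-d surfaces beyond the harmonic approximation. Application to non-crossing steps on vicinal surfaces

Claude

*Autonomous unpublished manuscript*

## Abstract

Height correlations of a surface fluctuating by surface diffusion are usually obtained from a linear Langevin equation. We prove that the resulting expression, evaluated with the exact static structure factor, remains valid for every convex surface energy whose structure factor obeys a $1/q^2$ bound. The error is bounded independently of time, distance and sample size, and it vanishes with the anharmonicity. Hard walls, long-range forces and configuration-dependent hopping rates are allowed. Up to a bounded term, the time correlation function equals twice the static squared width of a window whose side grows as $t^{1/4}$. For non-crossing steps with $A/L^2$ repulsion, the static bound is established, and the $t$, $t^{1/4}$, $t^{1/2}$ and $\ln t$ regimes are derived without linearization.

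## 1. Introduction

Scanning tunneling microscopy (STM) gives access to both the spatial and the temporal fluctuations of steps. The former yield energetic parameters and the latter identify diffusion processes [1]. Converting a measured time correlation function $G(t)$ into hopping rates requires a dynamical model, and this model is almost always linear.

For one step, linear Langevin equations give $t^{1/4}$ or $t^{1/2}$ laws, depending on the transport mechanism [2]. Trains of steps have been treated in the same approximation [3]. Le Goff, Barbier and Salanon [4] solved the linear 2-d problem with matter conservation and anisotropic coefficients. They obtained the whole time–space correlation function as one Fourier sum. In the rough phase, it crosses over from power laws to $\ln t$, with a prefactor equal to one quarter of the static one.

However, steps cannot cross, and their repulsion is far from harmonic. In [4] both effects are absorbed into effective stiffnesses. This assumes that a stiffness fitted to the statics also governs the dynamics, although anharmonic couplings could slow down the relaxation of each mode. Nonlinear step equations have been studied by mean-field methods and simulations in a 1-d model [5].

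Rigorous 2-d results mainly concern uniformly convex energies without matter conservation, where a random walk representation is available [6,7]. With conservation, the deterministic large-scale equation is known [8], and fluctuations and relaxation have been analyzed in one dimension [9,10]. For convex energies, convergence of the equilibrium measures implies convergence of the dynamics [11], but this gives no estimate of $G(t)$ uniform in the sample size. Classical inequalities [12] show only that the true relaxation is at least as slow as the linear one. We know of no result that fixes the prefactor of $\ln t$ for a nonlinear conserving 2-d surface.

In this paper we bound the error of the linear theory at all times, for convex energies. Neither small anharmonicity nor a Gaussian scaling limit is assumed. The proof uses tools from convex geometry. Klartag and Lehec [13] controlled the slow relaxation of linear observables by means of a noisy observation of the system (see [15] for the information-theoretic viewpoint), and Guan [14] obtained a dimension-free estimate for such observations. What is added here is a count of the information carried by the slow Fourier modes, which shows that they are too few to hold back the fast ones.

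## 2. Nonlinear 2-d Langevin formalism

Energies are in units of $kT$. Real heights $h_r$, $r=(m,y)$, are defined on a periodic lattice of $n=N_xN_y$ sites. For a vicinal surface, $h_{m,y}$ is the displacement of step $m$ at ordinate $y$. Matter conservation fixes $\sum_r h_r=0$. The energy $H$ is translation invariant and equals $+\infty$ on forbidden configurations. Brackets denote averages with the normalized weight $e^{-H}$.

With constant hopping rates, the equation of motion is that of [4]:

$$\partial_t h=-\mathbf M\nabla H+\xi,\qquad \langle\xi(t)\xi(t')^{T}\rangle=2\mathbf M\,\delta(t-t'),\tag{1}$$

where $\mathbf M=-\Gamma_x\partial_m^2-\Gamma_y\partial_y^2$ is built from lattice second differences. More generally, $\mathbf M(h)$ may be a symmetric, translation-covariant mobility matrix that annihilates constants. In all cases, the dynamics is the stationary reversible diffusion defined by the closure of the Dirichlet form

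$$D(f)=\langle\nabla f\cdot\mathbf M\nabla f\rangle .\tag{2}$$

This definition includes reflection at hard walls.

Let $h_q$, $q\neq0$, be the amplitudes in the real orthonormal Fourier basis, with a cosine and a sine for each pair $\pm q$. We write $S(q)=\langle h_q^2\rangle$ and $C(q,t)=\langle h_q(t)h_q(0)\rangle$, and denote by $M(q)$ the eigenvalues of $\langle\mathbf M\rangle$. For Eq. (1), $M(q)=\Gamma_x\omega(q_x)+\Gamma_y\omega(q_y)$, with $\omega(k)=2(1-\cos k)$. The time–space correlation function is

$$G(r,t)=\langle(h_r(t)-h_0(0))^2\rangle=\frac2n\sum_{q\ne0}\big[S(q)-C(q,t)\cos(q\cdot r)\big],\tag{3}$$

and $G(t)=G(0,t)$. For a stiffness function $k(q)$, the linear theory gives

$$G_k(r,t)=\frac2n\sum_{q\ne0}\frac{1-e^{-M(q)k(q)t}\cos(q\cdot r)}{k(q)} .\tag{4}$$

This is Eq. (9) of [4]. We write $G_*$ for $G_k$ with $k=1/S$. It involves only static averages, and it equals $G$ for a harmonic energy and constant rates.

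Suppose that the rates are constant and that $H$ is smooth, meaning that the integration by parts $J(q):=\langle(\partial H/\partial h_q)^2\rangle=\langle\partial^2H/\partial h_q^2\rangle<\infty$ holds without boundary terms. A moment argument of the classical type [12] then gives, without convexity,

$$G_J(t)\le G(t)\le G_*(t).\tag{5}$$

This does not settle the long-time behavior. The two bounds generally have different logarithmic slopes, and the lower one is lost for hard walls.

To go further, we fix two reference stiffnesses and set

$$B(q)=\eta_x\omega(q_x)+\eta_y\omega(q_y),\qquad \sigma=(\eta_x\eta_y)^{-1/2}.$$

Let $\mathbf B$ be the matrix with eigenvalues $B(q)$. We assume:

- (a) $H$ is convex and $S(q)\le1/B(q)$.
- (b) $\gamma_-\mathbf B\le\mathbf M(h)\le\gamma_+\mathbf B$, with $\gamma_->0$. For Eq. (1), $\gamma_\mp$ are the smaller and the larger of $\Gamma_x/\eta_x$ and $\Gamma_y/\eta_y$.
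- (c) $N_x/\sqrt{\eta_x}$ and $N_y/\sqrt{\eta_y}$ agree within a factor 2, so that the sample is not a quasi 1-d strip.

**Main result.** *There is an absolute constant $K$ such that, under (a)–(c), for all $r$ and all $t>0$,*

$$|G(r,t)-G_*(r,t)|\le G_*(t)-G(t)\le\varepsilon\sigma\Big[K+\ln\frac{\gamma_+}{\gamma_-}+5\ln\frac1\varepsilon\Big].\tag{6}$$

*The value $\varepsilon=1$ is always allowed. For constant rates and smooth $H$, any $\varepsilon\in(0,1]$ such that $1/(J(q)S(q))\ge1-\varepsilon$ for all $q$ is allowed. Moreover,*

$$|G(t)-2w^2(R_x,R_y)|\le\sigma\Big[K+\ln\frac{\gamma_+}{\gamma_-}\Big],\qquad R_i=\big\lceil\eta_i^{1/2}(\gamma_-t)^{1/4}\big\rceil .\tag{7}$$

*Here $w^2(R_x,R_y)$ is the static mean square deviation of the heights from their average in an $R_x\times R_y$ window.*

Eqs. (5)–(7) are proved in Appendix A. The harmonic solution of [4] is recovered as $\varepsilon\to0$.

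## 3. Discussion

### 3.1. Isotropic system

Eq. (7) is a form of dynamic scaling [19] with exponent $z=4$, accurate to an additive constant. It is uniform in $n$, so it covers finite-size saturation and also holds in any infinite-size limit.

The quantity $2w^2$ is the average of $G(r-r',0)$ over pairs of points in the window. For an infinite surface it follows that

$$G(r,0)=g\ln|r|+O(1)\quad\Longrightarrow\quad G(t)=\frac g4\ln t+O(1).\tag{8}$$

The same implication holds with $o(\ln|r|)$ and $o(\ln t)$ in place of $O(1)$. In that form, the static premise is known for uniformly convex bond energies [7]. The factor $1/4$ is therefore unaffected by convex anharmonic terms of any strength.

The bounded error in (6) cannot be replaced by one that vanishes at long times. Appendix A.5 gives an energy, with long-range interactions, that satisfies (a)–(c) and for which $G_*(t)-G(t)$ has a positive limit.

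### 3.2. Anisotropic system

For a harmonic surface, the slope of $G$ against $\ln t$ is $\sigma/4\pi$ [4]. The error in (6) is thus measured in the natural unit of the problem. The stiffness and hopping anisotropies enter the bracket only through the logarithm of their ratio. Eq. (8) holds unchanged.

Condition (a) is easy to check. Let $H$ be a sum of smooth, strictly convex nearest-neighbor bond energies $U_x$ and $U_y$, plus any other smooth convex term. Then (a) holds with $\eta_i=1/\langle1/U_i''\rangle$ (Appendix A.4). No pointwise upper or lower bound on $U_i''$ is required.

### 3.3. Localization potential

A convex localization potential is one such additional term. This includes the quadratic potential used in [4] below the roughening temperature $T_R$.

The periodic lattice potential is not convex, and Eqs. (6) and (7) are not proved for it. Only (5) applies, which shows that a statically flat surface has a bounded $G(t)$. We make no claim about the dynamics at $T_R$.

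## 4. Vicinal surfaces

Consider steps with mean spacing $L$, bare stiffness $\eta_y$ and elastic repulsion $A>0$ between all pairs:

$$H=\sum_{m,y}\Big[\frac{\eta_y}2(h_{m,y+1}-h_{m,y})^2+\sum_{j\ge1}\frac{A}{(jL+h_{m+j,y}-h_{m,y})^2}\Big].\tag{9}$$

All terrace widths $\ell=L+h_{m+1,y}-h_{m,y}$ are required to be positive. This energy is convex and contains the entropic repulsion exactly. The dynamics is Eq. (1) with $\Gamma_x,\Gamma_y>0$.

Appendix A.4 shows that

$$\eta_y\omega(q_y)+\frac{\Omega(q_x)}{\langle\ell^4\rangle}\le\frac1{S(q)}\le J(q)\le\eta_y\omega(q_y)+\Omega(q_x)\langle\ell^{-4}\rangle .\tag{10}$$

Here $\Omega(k)=6A\sum_{j\ge1}\omega(jk)/j^4$, which lies between $6A\omega(k)$ and $\pi^2A\omega(k)$. It also shows that $\langle\ell^4\rangle\le24L^4$ and that $\langle\ell^{-4}\rangle$ is bounded independently of the sample size.

Condition (a) therefore holds with $\eta_x=A/4L^4$. For samples of shape (c), Eqs. (6) and (7) apply with no unproved assumption, and one may take

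$$\varepsilon=1-\frac1{\langle\ell^4\rangle\langle\ell^{-4}\rangle}.\tag{11}$$

The accuracy of the linear theory at all times is thus controlled by the terrace width distribution, which STM measures directly. By (5) and (10), $G(t)$ on an infinite surface lies between two positive multiples of $\ln t$ at long times. By (7), it follows the static roughness up to a bounded term.

At short times a relative error is more useful. Let $G_0$ be Eq. (4) with $k=\eta_y\omega(q_y)$, which describes steps that exchange atoms but do not repel. With $\eta^+=\pi^2A\langle\ell^{-4}\rangle$, one has

$$1-4\eta^+\Big(4\Gamma_xt+\sqrt{\Gamma_yt/\eta_y}\Big)\le\frac{G(t)}{G_0(t)}\le1 .\tag{12}$$

The power laws of [4] therefore keep their amplitudes, with the bare $\eta_y$, for times much shorter than

$$t_c=\min\Big\{\frac1{\eta^+\Gamma_x},\ \frac{\eta_y}{(\eta^+)^2\Gamma_y}\Big\}.$$

The regimes are collected in Table 1.

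**Table 1.** $G(t)$ for the energy (9), on an infinite surface with $\Gamma_x\ll\Gamma_y$. Here $t_1=1/(\Gamma_y\eta_y)$ and $t_2=\Gamma_y/(\eta_y\Gamma_x^2)$. Some intervals may be empty.

| Time interval | Time correlation function |
|---|---|
| $t\ll t_1,\,t_c$ | $4(\Gamma_x+\Gamma_y)t$ |
| $t_1\ll t\ll t_2,\,t_c$ | $\frac2\pi\Gamma(3/4)\,\eta_y^{-3/4}(\Gamma_yt)^{1/4}$ |
| $t_2\ll t\ll t_c$ | $8\pi^{-3/2}(\Gamma_xt/\eta_y)^{1/2}$ |
| $t\to\infty$ | $2w^2(R_x,R_y)+O(1)$, of order $\ln t$ |

## 5. Conclusion

The linear expression for time–space height correlations has been extended to convex surface energies, with an error bound uniform in time, distance and size. The static roughness then determines the long-time behavior of $G(t)$ up to a constant, and the ratio of the two logarithmic prefactors is $1/4$. The result applies to non-crossing steps with elastic repulsion.

The constant $K$ has not been evaluated numerically. For purely entropic repulsion ($A=0$), the main result applies once the static bound in (a) is granted, but that bound is not verified here. The periodic lattice potential remains outside the method.

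## Appendix A

### A.1. General formalism

The generator $\mathcal L$ of (2) is self-adjoint and non-positive. The matrix $\langle h_r(t)h_{r'}(0)\rangle$ is thus symmetric and translation invariant. It is diagonal in the Fourier basis, which gives (3). By the spectral theorem,

$$C(q,t)=S\int_0^\infty e^{-\lambda t}\rho_q(d\lambda),\tag{A.1}$$

where $\rho_q$ is a probability measure with mean $D(h_q)/S=M/S$. Jensen's inequality gives

$$\delta_q:=C(q,t)-Se^{-Mt/S}\ge0 .$$

Since $G_*(r,t)-G(r,t)=\frac2n\sum_q\delta_q\cos(q\cdot r)$, this proves the upper bound in (5) and the first inequality in (6).

Put $\phi_q(k)=(1-e^{-Mkt})/k$. For constant rates and smooth $H$, one has $-\mathcal Lh_q=M\,\partial H/\partial h_q$. The second moment of $\rho_q$ is then $M^2J/S$, which implies $J\ge1/S$. The probability measure $(S/M)\lambda\,\rho_q(d\lambda)$ has mean $MJ$. Applying Jensen's inequality to the convex function $(1-e^{-\lambda t})/\lambda$ gives

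$$S-C(q,t)\ge\phi_q(J)\ge\frac{\phi_q(1/S)}{JS}.$$

The last step uses that $k\phi_q(k)$ is increasing. The first step is the lower bound in (5). Since $\delta_q=\phi_q(1/S)-(S-C)$, it also follows that

$$\delta_q\le\varepsilon\,\phi_q(1/S)\le\varepsilon\min(S,Mt).\tag{A.2}$$

With $\varepsilon=1$, (A.2) holds in every case, because $C\le S$.

### A.2. Relaxation of a group of modes

Three published results are used.

**(i) Brascamp–Lieb and Prékopa** [16]. Consider a probability density $e^{-U}$. If $U-\frac12h\cdot\Sigma^{-1}h$ is convex, then $\mathrm{Var}f\le\langle\nabla f\cdot\Sigma\nabla f\rangle$. If $U$ is smooth with positive definite Hessian on a convex domain, then $\mathrm{Var}f\le\langle\nabla f\cdot(U'')^{-1}\nabla f\rangle$. Marginals of log-concave densities are log-concave.

**(ii) Guan's bound** [14]. Let $X\in\mathbb R^\nu$ be log-concave and centered, with unit covariance. Let $Z$ be an independent standard Gaussian vector, and $A_u=\mathrm{Cov}(X\mid\sqrt uX+Z)$. Then $\langle\mathrm{Tr}A_u^2\rangle\le C_0\nu$ for all $u>0$, with $C_0$ absolute. Since $d\langle A_u\rangle/du=-\langle A_u^2\rangle$, this gives $\langle\mathrm{Tr}A_u\rangle\ge\nu(1-C_0u)$.

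**(iii) Gaussian channels** [17]. The mutual information $I$ satisfies

$$I(X;\sqrt\theta X+Z)=\frac12\int_0^\theta\langle\mathrm{Tr}A_u\rangle\,du .$$

A vector of covariance $\Xi$, observed in independent Gaussian noise of covariance $\Sigma$, transmits information at most $\frac12\ln\det(1+\Sigma^{-1}\Xi)$.

Fix $s>0$. Let $Y$ be $h$ plus independent Gaussian noise of covariance $s\gamma_-\mathbf B$. By (iii),

$$I(h;Y)\le I_s:=\frac12\sum_{q\neq0}\ln\Big(1+\frac{S(q)}{s\gamma_-B(q)}\Big).\tag{A.3}$$

Take any set $\Lambda$ of $\nu$ modes, and put $X_q=h_q/\sqrt{S(q)}$ for $q\in\Lambda$. The vector $X$ is centered and log-concave, with unit covariance. Write $\bar f=\langle f\mid Y\rangle$ and $\|f\|^2=\langle f^2\rangle$.

*Step 1: a mode that has not relaxed can be estimated from $Y$.* Given $Y$, the energy of $h$ is

$$H(h)+\frac{(h-Y)\cdot\mathbf B^{-1}(h-Y)}{2s\gamma_-}.$$

By (i) and (b),

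$$\langle\mathrm{Var}(f\mid Y)\rangle\le sD(f).$$

This holds for smooth $f$, and by closure on the whole domain of $D$.

Let $f=e^{t\mathcal L}X_q$ and $c=C(q,t)/S(q)$. From (A.1), $\|f\|^2\le c$ and

$$D(f)=\int\lambda e^{-2\lambda t}\rho_q(d\lambda)\le\frac c{et}.$$

Decomposing the covariance and using the Cauchy–Schwarz inequality,

$$c=\langle\bar X_q\bar f\rangle+\langle\mathrm{Cov}(X_q,f\mid Y)\rangle\le\sqrt c\,\Big(\|\bar X_q\|+\sqrt{s/(et)}\Big).$$

Hence

$$\frac{C(q,t)}{S(q)}\le2\|\bar X_q\|^2+\frac st .\tag{A.4}$$

*Step 2: few modes can be estimated from $Y$.* Let $Q=\sum_{q\in\Lambda}\|\bar X_q\|^2$, so that $\langle\mathrm{Tr\,Cov}(X\mid Y)\rangle=\nu-Q$. Introduce a second observation $Y'=\sqrt\theta X+Z$, with $Z$ independent of $(h,Y)$. By (ii) and (iii),

$$I(X;Y')\ge\frac{\theta\nu}2-\frac{C_0\theta^2\nu}4 .$$

On the other hand, we use the chain rule and apply the Gaussian bound conditionally on $Y$, with $\ln\det(1+\theta\Xi)\le\theta\,\mathrm{Tr}\,\Xi$. This gives

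$$I(X;Y')\le I(X;Y)+I(X;Y'\mid Y)\le I_s+\frac\theta2(\nu-Q).$$

Therefore $Q\le2I_s/\theta+C_0\theta\nu/2$ for every $\theta>0$, so that $Q\le2\sqrt{C_0\nu I_s}$. Summing (A.4) over $\Lambda$,

$$\sum_{q\in\Lambda}\frac{C(q,t)}{S(q)}\le4\sqrt{C_0\nu I_s}+\frac{\nu s}t .\tag{A.5}$$

### A.3. Summation over wave vectors

*Mode count.* Write $q_i=2\pi j_i/N_i\in(-\pi,\pi]$. Since $\omega(k)\ge4k^2/\pi^2$, the condition $B(q)\le u$ implies $|j_i|\le z_i:=\frac14N_i\sqrt{u/\eta_i}$. Using $\lfloor z\rfloor\le z^2$ and (c), the number of such nonzero modes is at most

$$(2\lfloor z_x\rfloor+1)(2\lfloor z_y\rfloor+1)-1\le4z_xz_y+2z_x^2+2z_y^2\le9z_xz_y\le n\sigma u .$$

Consequently, for any non-increasing function $\chi\ge0$,

$$\frac1n\sum_{q\ne0}\chi(B(q))\le\sigma\int_0^\infty\chi(u)\,du .\tag{A.6}$$

With $p=(s\gamma_-)^{-1/2}$, condition (a) and (A.3) then give

$$I_s\le\frac{n\sigma}2\int_0^\infty\ln\Big(1+\frac{p^2}{u^2}\Big)du=\frac\pi2n\sigma p .$$

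*Fast modes.* Let $u_0=(\gamma_-t)^{-1/2}$ and $u_j=2^ju_0$. Define the shells $\Lambda_j=\{q:u_j<B(q)\le2u_j\}$ for $j\ge0$. On $\Lambda_j$ one has $S\le1/u_j$ and $\nu\le2n\sigma u_j$. Also $s/t=u_0^2/p^2$. Eq. (A.5) becomes

$$\frac1n\sum_{q\in\Lambda_j}C(q,t)\le\sigma\Big[4\sqrt{\frac{\pi C_0p}{u_j}}+\frac{2u_0^2}{p^2}\Big].$$

The noise level can be chosen separately for each shell. Taking $p=2^{j/5}u_0$ makes both terms proportional to $2^{-2j/5}$. Summing the geometric series,

$$\frac2n\sum_{B>u_j}C(q,t)\le K_1\sigma\,2^{-2j/5},\qquad K_1=\frac{8\sqrt{\pi C_0}+4}{1-2^{-2/5}} .\tag{A.7}$$

*Slow modes.* Let $v=(\gamma_+t)^{-1/2}\le u_0$. Then

$$\min(S,Mt)\le\min(1/B,\gamma_+Bt)\le\frac1{\max(B,v)} .$$

By (A.6),

$$\frac2n\sum_{B\le u_j}\min(S,Mt)\le\sigma\Big[2+\ln\frac{\gamma_+}{\gamma_-}+2j\ln2\Big].\tag{A.8}$$

*Proof of (6).* Take $j=\lceil\frac52\log_2(1/\varepsilon)\rceil$. For $B\le u_j$, use (A.2) and (A.8). For $B>u_j$, use $\delta_q\le C(q,t)$ and (A.7). Since $2^{-2j/5}\le\varepsilon$ and $2j\ln2\le5\ln(1/\varepsilon)+2$, Eq. (6) follows for any $K\ge K_1+4$.

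*Proof of (7).* Let $T_0=\frac2n\sum_{B>u_0}S(q)$. From (A.1), $0\le S-C\le\min(S,Mt)$. Eqs. (A.7) and (A.8) with $j=0$ then give

$$-K_1\sigma\le G(t)-T_0\le\sigma\Big[2+\ln\frac{\gamma_+}{\gamma_-}\Big].$$

The static width is

$$2w^2=\frac2n\sum_qS\,(1-F_xF_y),\qquad F_i=\frac{\sin^2(R_iq_i/2)}{R_i^2\sin^2(q_i/2)} .$$

These factors satisfy $1-F_i\le(R_i^2-1)\,\omega(q_i)/12$ and $F_i\le4/(R_i^2\omega(q_i))$. With $R_i=\lceil\sqrt{\eta_i/u_0}\,\rceil$, one obtains

$$1-F_xF_y\le\frac B{3u_0},\qquad F_xF_y\le\frac{8u_0}B .$$

Use the first bound for $B\le u_0$ and the second for $B>u_0$. Then (A.6) gives $-32\sigma\le2w^2-T_0\le\frac23\sigma$. This proves (7), and $K=K_1+34$ serves in both inequalities.

### A.4. Static bounds and analytical approximations

*Structure factor.* Suppose that $H''\ge\mathbf A=\sum_ec_e\nabla_e^T\nabla_e$, where $\nabla_e$ is the height difference across a bond $e$ and $c_e(h)>0$. Define $\mathbf A_0$ in the same way with $c_e^0=1/\langle1/c_e\rangle$. For a vector $a$ with zero sum, let $b=\mathbf A_0^{-1}a$. Then $a\cdot z=\sum_ec_e^0\,\nabla_eb\,\nabla_ez$ for every $z$, and the Cauchy–Schwarz inequality gives

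$$a\cdot\mathbf A^{-1}a\le\sum_e\frac{(c_e^0\nabla_eb)^2}{c_e}.$$

The right-hand side has mean $a\cdot\mathbf A_0^{-1}a$. By (i), the covariance of $h$ is at most $\mathbf A_0^{-1}$. This proves the criterion of Section 3.2.

For the energy (9), the bonds along a step have $c_e=\eta_y$. Steps $m$ and $m+j$, a distance $d_j$ apart, have $c_e=6A/d_j^4$. Since $d_j$ is a sum of $j$ terrace widths, convexity gives $\langle d_j^{\pm4}\rangle\le j^{\pm4}\langle\ell^{\pm4}\rangle$. The upper sign yields the first inequality in (10). The lower sign, applied to $\langle H''\rangle$, yields the last. There are no boundary terms, because $e^{-H}$ vanishes to all orders when two steps touch. The bounds on $\Omega$ follow from $\omega(jk)\le j^2\omega(k)$.

*Terrace widths.* The variable $\ell$ is positive and log-concave with mean $L$. Its moments are therefore at most those of the exponential law with the same mean [18], and $\langle\ell^4\rangle\le24L^4$.

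Removing one term $A/\ell^2$ from (9) leaves a convex function. By Prékopa's theorem, the density of $\ell$ is $e^{-W}$, with $W=A/\ell^2+\psi$ and $\psi$ convex. If $W'(L/2)>0$, comparison with an exponential tail gives $L\le L/2+1/W'(L/2)$. Thus $W'(L/2)\le2/L$ in all cases, and

$$\psi'\le\beta:=2/L+16A/L^3\quad\text{on }(0,L/2].$$

On this interval, the density is $e^{-A/\ell^2-\beta\ell}$ times a non-decreasing function. Since $\ell^{-4}$ is decreasing,

$$\langle\ell^{-4}\rangle\le\frac{16}{L^4}+\frac{\int_0^{L/2}\ell^{-4}e^{-A/\ell^2-\beta\ell}\,d\ell}{\int_0^{L/2}e^{-A/\ell^2-\beta\ell}\,d\ell},$$

which depends only on $A$ and $L$.

*Proof of (12).* Put $k_0=\eta_y\omega(q_y)$, with $\phi_q(0)=Mt$. By (10), $k_0\le1/S\le J\le k_0+4\eta^+$. The function $\phi_q$ is decreasing, so (5) gives $G\le G_0$. Moreover $-\phi_q'\le\phi_q^2$, because $1-(1+x)e^{-x}\le(1-e^{-x})^2$. Hence

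$$\phi_q(J)\ge\phi_q(k_0)\big[1-4\eta^+\phi_q(k_0)\big].$$

Finally,

$$\phi_q(k_0)\le\min(Mt,1/k_0)\le4\Gamma_xt+\sqrt{\Gamma_yt/\eta_y}.$$

Summing over $q$ and using (5) gives the lower bound in (12).

*Power laws.* The first three lines of Table 1 are the limits of $G_0$ evaluated in [4]. For $t\ll t_1$, the exponential is expanded. For $t_1\ll t\ll t_2$, one has $M\simeq\Gamma_yq_y^2$ and uses $\int_0^\infty(1-e^{-cq^4})q^{-2}dq=\Gamma(3/4)c^{1/4}$. For $t\gg t_2$, one has $M\simeq\Gamma_x\omega(q_x)$ and uses $\int_0^\infty(1-e^{-cq^2})q^{-2}dq=\sqrt{\pi c}$, the mean of $\sqrt{\omega(q_x)}$ being $4/\pi$.

### A.5. A surface with a non-vanishing error

Take $N_x=N_y$ odd, $\eta_x=\eta_y=1$ and $\mathbf M=\mathbf B$. Let $H=0$ when $h_q^2+h_{-q}^2\le4/B(q)$ for every pair $\pm q$, and $H=+\infty$ otherwise. Translations rotate these discs, so $H$ is translation invariant. It is convex, and $S=1/B$.

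Each pair of amplitudes performs an independent reflected Brownian motion in its disc. By scaling,

$$C(q,t)=S\int e^{-\lambda B^2t}\rho(d\lambda),$$

where $\rho$ is a fixed probability measure of mean 1, supported away from zero. It is not a point mass, because a coordinate is not a Neumann eigenfunction of the disc.

Let $n\to\infty$, and then $t\to\infty$. The density of the values of $B$ tends to $1/4\pi$ at zero, so that

$$G_*(t)-G(t)\to\frac1{4\pi}\int_0^\infty\frac{du}u\int(e^{-\lambda u}-e^{-u})\,\rho(d\lambda)=-\frac1{4\pi}\int\ln\lambda\;\rho(d\lambda).$$

This limit is strictly positive by Jensen's inequality.
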